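\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\wt}{{\rm wt}_{SR}}
\newcommand{\dist}{{\rm d}_{SR}}
\newcommand{\Rk}{{\rm Rk}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Extension of isometries of codes endowed with the sum-rank metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Mart\'inez-Pe\~nas characterized sum-rank support spaces by their linear isometries, which is a MacWilliams extension theorem for those spaces. For general sum-rank codes the extension theorem is false. In this work, it is shown to hold over finite fields as soon as the dual distance exceeds an absolute constant, for any number of blocks and any matrix sizes. Let $\F_q$ be the largest common subfield of the base fields. Every additive isometry of a code extends uniquely to the ambient space if the dual distance is at least $4$ and $q>2$, which is optimal, or at least $7$ and $q=2$. If $q>2$ and the dual distance is at least $5$, neither the code nor the isometry needs to be additive, provided that the size of the code is a power of the characteristic. Three applications are given: 1) Linear isometries of such codes preserve supports, generalized sum-rank weights and duals, up to equivalence; 2) MSRD codes of dimension at least $4$, linear or not, are determined by their distances if $q>2$; 3) For dual distance $3$, linear isometries act block by block if there are at most $q-1$ blocks, and this number is optimal.

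\textbf{Keywords:} Dual distance, MacWilliams extension theorem, MSRD codes, sum-rank isometry, sum-rank metric, sum-rank support.

\textbf{MSC:} 94B05; 94B60; 15A86.
\end{abstract}

\section{Introduction} \label{sec intro}

MacWilliams' extension theorem \cite{macwilliams} states that a linear Hamming isometry defined on a linear code is the restriction of an isometry of the ambient space. Thus the metric of a code determines its supports, and its dual up to equivalence.

The sum-rank metric \cite{multishot} contains both the Hamming and rank metrics. Its supports were introduced by Mart\'inez-Pe\~nas \cite{supports}, whose structural theorem \cite[Th. 1]{supports} characterizes \textit{sum-rank support spaces}. They are the spaces generated by words of weight one, and also the images of full spaces $\F^N$ by linear sum-rank isometries. As noted there, this is an extension theorem for support spaces. It does not apply to codes with error-correcting capability, which contain no words of weight one.

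Later works described the isometries of the ambient space \cite{anticodes, simplex}, but the extension theorem for codes fails already for one block \cite{barra, gorla}, and further counterexamples appear with several blocks \cite[Sec. 4]{anticodes}. The positive results that we know of concern the two extreme cases. For one block, Gorla and Salizzoni \cite{gorla} treat certain isometries of codes generated by elementary matrices. Csajb\'ok, Marino, Polverino and Zullo \cite{scattered} show that an $h$-scattered subspace with $h \geq 2$ is determined by its linear set, which corresponds to $\F_{q^m}$-linear rank-metric codes of dual distance at least $4$. Pepe \cite{pepe} treats two-dimensional $\F_{q^m}$-linear codes of length $m$. For the Hamming metric, Dyshko \cite{dyshko} treats short additive codes and additive MDS codes, and non-linear isometries are studied in \cite{soloveva}.

In this work, we pass from support spaces to all codes whose dual distance is not too small. There is no condition on the number of blocks or on their sizes, and different blocks may have different finite base fields, as in \cite{supports}. If $\F_q$ is their largest common subfield, we prove that dual distance $4$ suffices for additive isometries when $q>2$, and that $7$ suffices when $q=2$ (Theorem \ref{th additive}). For $q>2$, we also remove the linearity assumptions, at dual distance $5$ (Theorem \ref{th nonlinear}). At dual distance $3$ the extension theorem fails for every $q$, but linear isometries still act block by block when there are at most $q-1$ blocks (Theorem \ref{th three}), which is the range of linearized Reed-Solomon codes \cite{linearizedRS}. They need not do so with $q$ blocks.

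We use characters, as in Ward and Wood's proof of MacWilliams' theorem \cite{ward}. The obstacle is specific to several blocks. The sum of the characters of rank one in a block is an exponential function of the rank \cite{delsarte}, and a sum of such exponentials is not determined by the sum of the ranks. Our main observation is that it is determined modulo $q-1$, and that this congruence is enough. When $q=2$ the congruence is empty, and we work modulo $3$ with the characters of rank one and two.

We do not know whether the constants $7$ and $5$ are optimal. Moreover, we consider finite fields and isometries within one ambient space, as in \cite{macwilliams}, whereas \cite[Th. 1]{supports} also allows infinite fields and a larger target space.

The paper is organized as follows. In Section \ref{sec prelim}, we fix the definitions and obtain the congruences. In Section \ref{sec extension}, we prove the extension theorems. In Section \ref{sec applications}, we apply them to linear codes and MSRD codes, and we study dual distance $3$.

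\section{The sum-rank metric and its character sums} \label{sec prelim}

In this section, we define dual distances (Subsection \ref{subsec defs}), express the weight in terms of characters (Subsection \ref{subsec sums}), and give two lemmas on words of weight one (Subsection \ref{subsec weight one}).

Fix finite fields $K_1, \ldots, K_\ell$ of characteristic $p$ and sizes $q_1, \ldots, q_\ell$, and let $q$ be the size of their largest common subfield. Thus $q-1 = \gcd(q_1-1, \ldots, q_\ell-1)$, and $q>2$ whenever $p$ is odd. Fix positive integers $m_i, n_i$ and set
$$ \M = \M_1 \times \M_2 \times \cdots \times \M_\ell, \qquad \M_i = K_i^{m_i \times n_i}. $$
We call the $\M_i$ \textit{blocks} and regard them as subgroups of $\M$.

\subsection{Codes, isometries and dual distance} \label{subsec defs}

\begin{definition}[\textbf{Sum-rank metric and isometries}]
For $X, X' \in \M$, set $\wt(X) = \sum_i \Rk(X_i)$ and $\dist(X,X') = \wt(X-X')$. A code is a non-empty subset $\C \subseteq \M$, and it is additive if it is a subgroup. An isometry of $\C$ is a map $\phi : \C \longrightarrow \M$ that preserves $\dist$.
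\end{definition}

Let $\zeta$ be a primitive complex $p$th root of unity. For $X,Y \in \M$, define
$$ \langle Y, X \rangle = \sum_{i=1}^\ell {\rm Tr}_{K_i/\F_p} \left( {\rm tr} (Y_i X_i^T) \right), \qquad \chi_Y(X) = \zeta^{\langle Y, X \rangle}. $$
This pairing is symmetric and non-degenerate. The \textit{adjoint} of an additive map $\Psi : \M \longrightarrow \M$ is the additive map $\Phi$ given by $\langle Y, \Phi(X) \rangle = \langle \Psi(Y), X \rangle$.

\begin{definition}[\textbf{Dual distance}]
The dual distance $d^\perp(\C)$ of a code is the least weight of a non-zero $Y \in \M$ with $\sum_{X \in \C} \chi_Y(X) \neq 0$. It is $\infty$ if there is no such $Y$.
\end{definition}

For an additive code, this is the minimum distance of its dual $\C^\perp$ for the above pairing.

Given a prime $r \neq p$, we denote by $\Bbbk$ the quotient of $\mathbb{Z}[\zeta]$ by a prime ideal containing $r$. It is a field of characteristic $r$ in which $\zeta$ still has order $p$. Recall that distinct homomorphisms from a group to the multiplicative group of a field are linearly independent over that field.

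\subsection{Character sums} \label{subsec sums}

Consider first one block $K^{m \times n}$. Write $b = |K|$ and $Q = b^m$, let $\gb{w}{t}$ be the $b$-binomial coefficient, and set $\theta_w = \gb{w}{1}$. For $X$ of rank $j$, define $\kappa_s(X) = \sum_{\Rk(Y) = s} \chi_Y(X)$. The following identities are standard \cite{delsarte}:
\begin{equation} \label{eq delsarte}
\sum_{s=0}^t \gb{n-s}{t-s} \kappa_s(X) = Q^t \gb{n-j}{t}, \qquad 0 \leq t \leq n.
\end{equation}
Indeed, let $T \subseteq K^n$ be a subspace of dimension $t$. The sum of $\chi_Y(X)$ over all $Y$ with rows in $T$ is $Q^t$ if $T$ is orthogonal to the rows of $X$, and $0$ otherwise. Summing over $T$ gives (\ref{eq delsarte}). In particular, $\kappa_s(X)$ is an integer depending only on $j$, and
\begin{equation} \label{eq kappas}
\kappa_1 = Q \theta_{n-j} - \theta_n, \qquad \kappa_2 = Q^2 \gb{n-j}{2} - \theta_{n-1} \kappa_1 - \gb{n}{2}.
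\end{equation}
Observe that $\kappa_1$ is strictly decreasing in $j$. If $n \leq 2$, then $n-j = \theta_{n-j} - (b-1) \gb{n-j}{2}$. Using (\ref{eq kappas}), and transposing if necessary, we deduce that
\begin{equation} \label{eq small blocks}
\Rk(X) = \beta_0 - \beta_1 \kappa_1(X) + \beta_2 \kappa_2(X) \quad \textrm{if } \min\{m,n\} \leq 2,
\end{equation}
for rational constants $\beta_0, \beta_1, \beta_2$ depending on the block, with $\beta_1, \beta_2 > 0$.

For larger blocks, characters of all ranks occur in the expansion of the rank. The next two lemmas remove most of them. Denote by $R$ the set of words of weight one in $\M$, and set $R_i = R \cap \M_i$.

\begin{lemma} \label{lemma mod r}
Let $r$ be a prime dividing $q-1$. For $X \in \M$, it holds in $\Bbbk[z]$ that
$$ \sum_{Y \in \M} \chi_Y(X) z^{\wt(Y)} = (1-z)^{\wt(X)}. $$
In particular, $\sum_{Y \in R} \chi_Y(X) = - \wt(X)$ in $\Bbbk$.
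\end{lemma}
\begin{proof}
Both sides are products over the blocks, so we may consider one block. Since $b \equiv 1$ modulo $r$, the $b$-binomial coefficients reduce to ordinary ones, and $Q$ reduces to $1$. Multiplying (\ref{eq delsarte}) by $y^t$ and summing over $t$ gives $\sum_s \kappa_s y^s (1+y)^{n-s} = (1+y)^{n-j}$. Now substitute $y = z/(1-z)$.
\end{proof}

Assume now that $p=2$. We define $\alpha : \M \longrightarrow \{0,1,-1\}$ as follows. If $q_i \equiv 1 \pmod 3$, then $\alpha = 1$ on $R_i$. If $q_i \equiv -1 \pmod 3$, then $\alpha = -1$ on the matrices of rank two in $\M_i$, and on $R_i$ we set
$$ \alpha = \begin{cases} 1 & \textrm{if } m_i + n_i \textrm{ is odd}, \\ -1 & \textrm{if } m_i \textrm{ and } n_i \textrm{ are odd}, \\ 0 & \textrm{if } m_i \textrm{ and } n_i \textrm{ are even}. \end{cases} $$
On all other words, $\alpha = 0$. Set $S = \{ Y \in \M \mid \alpha(Y) \neq 0 \}$ and $S_i = S \cap \M_i$, so that $S$ is the union of the $S_i$.

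\begin{lemma} \label{lemma mod 3}
If $p=2$, there are constants $c_i$ such that, for all $X \in \M_i$,
$$ \Rk(X) \equiv c_i - \sum_{Y \in S_i} \alpha(Y) \chi_Y(X) \pmod 3. $$
\end{lemma}
\begin{proof}
If $b = q_i \equiv 1$, this follows from the first formula in (\ref{eq kappas}). If $b \equiv -1$, then $\theta_w \equiv w - 2 \lfloor w/2 \rfloor$ and $\gb{w}{2} \equiv \lfloor w/2 \rfloor$, hence $w \equiv \theta_w - \gb{w}{2}$. Taking $w = n-j$ and using (\ref{eq kappas}), we see that $n-j$ is congruent to $((-1)^m - \theta_{n-1}) \kappa_1 - \kappa_2$ plus a constant. Finally, $\theta_{n-1} \equiv 0$ for odd $n$ and $\theta_{n-1} \equiv 1$ for even $n$.
\end{proof}

\subsection{Words of weight one} \label{subsec weight one}

The weight of a word is the least number of elements of $R$ that add up to it. Hence an additive bijection of $\M$ is an isometry if, and only if, it permutes $R$.

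\begin{lemma} \label{lemma gluing}
Let $H$ be an abelian group, and let $f : R_i \cup \{0\} \longrightarrow H$ satisfy $f(Y+Z) = f(Y) + f(Z)$ whenever $Y, Z, Y+Z \in R_i \cup \{0\}$. Then $f$ extends to a unique homomorphism $\M_i \longrightarrow H$.
\end{lemma}
\begin{proof}
The map $(u,v) \mapsto f(u^T v)$ is additive in each argument, and takes the same value on $(au,v)$ and $(u,av)$ for $a \in K_i$. Thus it factors through $K_i^{m_i} \otimes_{K_i} K_i^{n_i} = \M_i$.
\end{proof}

\begin{lemma} \label{lemma adjoint}
An additive isometry $\Psi$ of $\M$ maps blocks onto blocks, and its adjoint $\Phi$ is an isometry.
\end{lemma}
\begin{proof}
Join $Y, Z \in R$ if $Y - Z \in R$. The connected components of this graph are the $R_i$, so $\Psi$ permutes them, and hence it permutes the blocks. If $\Psi(\M_j) = \M_i$, then $\Phi(\M_i) = \M_j$ and $\kappa_1(\Phi(X)) = \kappa_1(X)$ for $X \in \M_i$. In particular, $\kappa_1$ has the same set of values on both blocks. The rank of $X$ is the number of such values larger than $\kappa_1(X)$, so it is preserved.
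\end{proof}

\section{The extension theorems} \label{sec extension}

In this section, we treat additive isometries for $q>2$ (Subsection \ref{subsec additive}) and for $q=2$ (Subsection \ref{subsec binary}), and then arbitrary isometries (Subsection \ref{subsec nonlinear}).

\subsection{Additive isometries} \label{subsec additive}

\begin{theorem}[\textbf{Extension of additive isometries}] \label{th additive}
Let $\C \subseteq \M$ be an additive code. Assume that $q>2$ and $d^\perp(\C) \geq 4$, or that $q=2$ and $d^\perp(\C) \geq 7$. Then every additive isometry $\phi : \C \longrightarrow \M$ extends to a unique additive isometry of $\M$.
\end{theorem}

Define the homomorphisms $\iota, \iota' : \M \longrightarrow {\rm Hom}(\C, \F_p)$ by
$$ \iota(Y)(X) = \langle Y, X \rangle \quad \textrm{and} \quad \iota'(Y)(X) = \langle Y, \phi(X) \rangle. $$
The kernel of $\iota$ is $\C^\perp$. The adjoint of an additive map $\Psi$ extends $\phi$ if, and only if, $\iota' = \iota \Psi$. The first step only needs dual distance $3$.

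\begin{lemma} \label{lemma points}
If $q>2$ and $d^\perp(\C) \geq 3$, there is a permutation $\psi$ of $R$ such that $\iota' = \iota \psi$ on $R$.
\end{lemma}
\begin{proof}
Choose a prime $r$ dividing $q-1$. By Lemma \ref{lemma mod r}, we have that
$$ \sum_{Y \in R} \zeta^{\iota(Y)} = \sum_{Y \in R} \zeta^{\iota'(Y)} $$
as functions from $\C$ to $\Bbbk$. The $|R|$ characters on the left are distinct, since $d^\perp(\C) \geq 3$. By linear independence, each of them occurs on the right. There are only $|R|$ terms on the right, so each occurs exactly once.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th additive} for $q>2$, and of uniqueness for all $q$]
Let $\psi$ be as in Lemma \ref{lemma points}, and set $\psi(0) = 0$. If $Y, Z, Y+Z \in R \cup \{0\}$, then $\psi(Y) + \psi(Z) - \psi(Y+Z)$ lies in $\C^\perp$ and has weight at most $3$, so it is zero. By Lemma \ref{lemma gluing}, $\psi$ extends to an additive map $\Psi : \M \longrightarrow \M$. Since $R$ generates $\M$, it holds that $\iota' = \iota \Psi$ and that $\Psi$ is surjective, hence bijective. It permutes $R$, so it is an isometry. Its adjoint extends $\phi$, and is an isometry by Lemma \ref{lemma adjoint}.

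For uniqueness, let $\Psi_1, \Psi_2$ be the adjoints of two extensions. They are isometries by Lemma \ref{lemma adjoint}. For $Y \in R$, the word $\Psi_1(Y) - \Psi_2(Y)$ lies in $\C^\perp$ and has weight at most $2$. Thus $\Psi_1 = \Psi_2$.
\end{proof}

\begin{remark} \label{remark small}
Dual distance $4$ also suffices for $q=2$ if $\min\{m_i,n_i\} \leq 2$ for all $i$. To see this, expand the weight on $\C$ in complex characters using (\ref{eq small blocks}). For $Y \in R$, we have $\iota(Y) \neq \iota(Z)$ for every other $Z$ of weight at most $2$, so the coefficient of $\zeta^{\iota(Y)}$ is negative. Expanding the weight of $\phi(X)$ instead, we see that $\iota(Y) \in \iota'(R)$. This gives the conclusion of Lemma \ref{lemma points}, and the rest of the proof is unchanged.
\end{remark}

Taking $m_i = 1$ or $n_i = 1$ for all $i$, Theorem \ref{th additive} and Remark \ref{remark small} give the extension theorem for additive Hamming-metric codes of dual distance at least $4$. These include the MDS codes of dimension at least $3$ considered in \cite{dyshko}.

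\subsection{The binary case} \label{subsec binary}

In this subsection, we assume that $p=2$ and $d^\perp(\C) \geq 7$, and we complete the proof of Theorem \ref{th additive}. The set $S$ replaces $R$. The added difficulty is that $S$ may contain no words of weight one.

We will use the following description of matrices of rank two. For $n \geq 2$, identify $K^{2 \times n}$ with $E^2$, where $E$ is the extension of $K$ of degree $n$. The matrices of rank two are the non-zero elements of the subgroups
$$ B_t = \{ (x, tx) \mid x \in E \}, \qquad t \in E \setminus K, $$
any two of which are complementary. There are $|K|^n - |K|$ such subgroups, hence at least three, except for $\F_2^{2 \times 2}$, where there are two. The same description applies to the set $U \otimes K^n$ of matrices whose columns lie in a given two-dimensional space $U$, and similarly to $K^m \otimes V$ and $U \otimes V$, where $\dim(V) = 2$.

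\begin{proof}[Proof of Theorem \ref{th additive} for $q=2$]
\textit{Step 1: A permutation of $S$.} By Lemma \ref{lemma mod 3},
$$ \sum_{Y \in S} \alpha(Y) (-1)^{\iota(Y)} \equiv \sum_{Y \in S} \alpha(Y) (-1)^{\iota'(Y)} \pmod 3 $$
on $\C$, and $\iota$ is injective on $S$. As in Lemma \ref{lemma points}, there is a permutation $\psi$ of $S$ such that $\iota' = \iota \psi$ and $\alpha \psi = \alpha$ on $S$. Set $\psi(0) = 0$. Since $\C^\perp$ has no non-zero words of weight at most $6$, we obtain
\begin{equation} \label{eq three term}
\psi(Y+Z) = \psi(Y) + \psi(Z) \quad \textrm{whenever } Y, Z, Y+Z \in S \cup \{0\}.
\end{equation}

\textit{Step 2: $\psi$ extends to an additive map.} Fix a block $\M_i = K^{m \times n}$. If $R_i \subseteq S$, apply Lemma \ref{lemma gluing}. The resulting map agrees with $\psi$ on the matrices of rank two in $S_i$ by (\ref{eq three term}).

Otherwise, $m$ and $n$ are even and $S_i$ is the set of matrices of rank two. Consider a subspace $U \otimes K^n$ as above. By (\ref{eq three term}), $\psi$ is additive on each $B_t$, so it defines an additive map on $U \otimes K^n = B_{t_1} \oplus B_{t_2}$ for fixed $t_1 \neq t_2$. This map agrees with $\psi$ on every other $B_t$, again by (\ref{eq three term}). Likewise, $\psi$ has an additive extension to each $K^m \otimes V$. The two extensions agree on $U \otimes V$, which is generated by its matrices of rank two. Therefore the value that they assign to a matrix of rank one depends neither on $U$ nor on $V$. Two matrices of rank one whose sum has rank at most one lie in a common subspace $U \otimes K^n$ or $K^m \otimes V$. Hence Lemma \ref{lemma gluing} gives an additive map on $\M_i$. It agrees with the extension to each $U \otimes K^n$, and thus with $\psi$.

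We obtain an additive map $\Psi : \M \longrightarrow \M$ extending $\psi$. Since $S$ generates $\M$, the map $\Psi$ is bijective and $\iota' = \iota \Psi$. Its adjoint $\Phi$ extends $\phi$, and it remains to show that $\Phi$ is an isometry.

\textit{Step 3: The action on blocks.} Join $Y, Z \in S$ if $Y+Z \in S$. This graph is preserved by $\Psi$, and has no edges between different blocks. We claim that $S_i$ is connected unless $\M_i = \F_2^{2 \times 2}$.

If $R_i \subseteq S$, then $R_i$ is connected and each matrix of rank two in $S_i$ has a neighbor in $R_i$. In the other case, each $B_t \setminus \{0\}$ is a clique. When there are at least three such cliques, any two are joined by an edge, since a non-zero element of a third is a sum of elements of these two. This settles the case where $m=2$ or $n=2$. If $m,n \geq 4$, we pass from $U \otimes V$ to $U \otimes V'$ inside $U \otimes K^n$, and then to $U' \otimes V'$ inside $K^m \otimes V'$. The claim follows.

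A block $\F_2^{2 \times 2}$ gives two components with three elements, on which $\alpha = -1$. The only other components with three elements come from $\F_2^{1 \times 2}$, $\F_2^{2 \times 1}$ and $\F_4^{1 \times 1}$, where $\alpha = 1$. Let $\M_0$ be the product of the blocks $\F_2^{2 \times 2}$. We conclude that $\Psi$ preserves $\M_0$ and permutes the remaining blocks, and so does $\Phi$.

\textit{Step 4: Blocks outside $\M_0$.} Let $\Phi(\M_i) = \M_j$, so that $\Psi(S_j) = S_i$. Set $\sigma_i = \sum_{Y \in S_i} \chi_Y$, an integer-valued function on $\M_i$ that depends only on the rank. For $X \in \M_i$, we have
\begin{equation} \label{eq two invariants}
\sigma_j(\Phi(X)) = \sigma_i(X) \quad \textrm{and} \quad \Rk(\Phi(X)) \equiv \Rk(X) \pmod 3.
\end{equation}
The congruence follows from Lemma \ref{lemma mod 3}, the constants being matched by taking $X = 0$.

We claim that, if $\min\{m_i,n_i\} \geq 4$, then the maximum of $\sigma_i$ on non-zero matrices is attained exactly on $R_i$. This is clear if $q_i \equiv 1 \pmod 3$, since then $\sigma_i = \kappa_1$. Otherwise $\sigma_i = \kappa_2 + \eta \kappa_1$ with $\eta \in \{0,1\}$. By transposing, we may assume that $n = n_i \leq m_i$. Setting $z = b^{n - \Rk(X)}$, formula (\ref{eq kappas}) shows that $\sigma_i(X)$ is a constant plus
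$$ \frac{Q(z-1)}{b-1} \left( \frac{Q(z-b)}{b(b^2-1)} - \theta_{n-1} + \eta \right). $$
This is a convex function of $z \in [1, b^{n-1}]$ that vanishes at $z=1$. It is positive at $z = b^{n-1}$, because $Q \geq b^4$ gives $Q(z-b)/(b(b^2-1)) > b(z-b) \geq z > \theta_{n-1}$. Its maximum is thus attained only at $z = b^{n-1}$, as claimed.

If all ranks in $\M_i$ and $\M_j$ are at most $3$, then the bijection $\Phi$ preserves ranks by the congruence in (\ref{eq two invariants}). If both blocks contain matrices of rank $4$, then $\Phi(R_i) = R_j$ by the claim, and again $\Phi$ preserves ranks. Suppose that only one block, say $\M_i$, contains matrices of rank $4$. Then matrices of ranks $1$ and $4$ are both sent to $R_j$, so they have the same value of $\sigma_i$, contradicting the claim. The other case is symmetric.

\textit{Step 5: The factor $\M_0$.} Set $R_0 = R \cap \M_0$ and $S_0 = S \cap \M_0$. By (\ref{eq small blocks}), the weight of the component of $X$ in $\M_0$ is a constant plus
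\begin{equation} \label{eq two by two}
- \beta_1 \sum_{Y \in R_0} \chi_Y(X) + \beta_2 \sum_{Y \in S_0} \chi_Y(X).
\end{equation}
By Step 4, this weight is preserved by $\Phi$ for $X \in \C$. The second sum is also preserved, since $\Psi$ permutes $S_0$. Therefore
$$ \sum_{Y \in R_0} (-1)^{\iota(Y)} = \sum_{Z \in R_0} (-1)^{\iota \Psi(Z)} $$
as rational-valued functions on $\C$. Hence, for each $Y \in R_0$, there is $Z \in R_0$ with $Y - \Psi(Z) \in \C^\perp$. Now $Z$ is a sum of two elements of $S_0$, and so is $\Psi(Z)$. Thus $Y - \Psi(Z)$ has weight at most $5$ and is zero. It follows that $\Psi$ permutes $R_0$, and (\ref{eq two by two}) shows that $\Phi$ preserves weights on $\M_0$.
\end{proof}

\subsection{Isometries without linearity} \label{subsec nonlinear}

In this subsection, neither the code nor the isometry is assumed to be additive. The condition on $|\C|$ below holds whenever $|\C|$ is a power of $p$.

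\begin{theorem}[\textbf{Extension of arbitrary isometries}] \label{th nonlinear}
Let $\C \subseteq \M$ be a code with $d^\perp(\C) \geq 5$, and assume that some prime $r$ divides $q-1$ but not $|\C|$. Then every isometry $\phi : \C \longrightarrow \M$ extends to a unique isometry of $\M$.
\end{theorem}
\begin{proof}
All functions in this proof take values in $\Bbbk$. Let $V_t$ be the space of functions on $\M$ spanned by the $\chi_Y$ with $\wt(Y) = t$, and set $V_{\leq t} = V_0 + \cdots + V_t$. If $Y$ and $Z$ have weight at most $2$, then $\sum_{X \in \C} \chi_Y(X) \chi_{-Z}(X)$ is $|\C| \neq 0$ for $Y = Z$, and zero otherwise. Hence
\begin{equation} \label{eq injective}
\textrm{a function in } V_{\leq 2} \textrm{ that vanishes on } \C \textrm{ is zero.}
\end{equation}

Consider the matrices $P = (\chi_Y(X))$ and $P' = (\chi_Y(\phi(X)))$, with rows indexed by $X \in \C$ and columns by $Y \in R$. Let $J$ be the permutation matrix of $Y \mapsto -Y$. By Lemma \ref{lemma mod r}, the $(X,X')$ entry of $P J P^T$ is $-\dist(X,X')$, so
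$$ P J P^T = P' J P'^T. $$
By (\ref{eq injective}), $P$ has rank $|R|$, hence $P J P^T$ has the same column space as $P$. Since $P'$ has only $|R|$ columns, they form a basis of that space. In other words, there is a basis $(f_Y)_{Y \in R}$ of $V_1$ such that $f_Y = \chi_Y \circ \phi$ on $\C$. Set $f_0 = 1$.

If $Y, Z, Y+Z \in R \cup \{0\}$, then $f_Y f_Z - f_{Y+Z}$ lies in $V_{\leq 2}$ and vanishes on $\C$, so it is zero. In particular $f_Y f_{-Y} = 1$. By Lemma \ref{lemma gluing} with $H = \Bbbk^*$, for each $X \in \M$ the map $Y \mapsto f_Y(X)$ extends to a character of $\M$. Thus there is a unique $\Phi(X) \in \M$ such that
$$ f_Y(X) = \chi_Y(\Phi(X)), \quad \textrm{for all } Y \in R. $$
The map $\Phi$ extends $\phi$. It is injective, hence bijective, because the $f_Y$ span $V_1$, which separates points.

Composition with $\Phi$ preserves $V_0$, $V_1$, products of functions, and the bilinear form $\sum_{X \in \M} f(X) g(X)$. The space $V_{\leq t}$ is spanned by the products of at most $t$ elements of $V_1$, and $V_t$ is the orthogonal complement of $V_{\leq t-1}$ in $V_{\leq t}$. Hence composition with $\Phi$ preserves every $V_t$, and it commutes with the projection onto $V_t$ along the other spaces. The $(X,X')$ entry of the matrix of this projection is
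$$ |\M|^{-1} \sum_{\wt(Y) = t} \chi_Y(X-X'), $$
so this quantity is unchanged when $X$ and $X'$ are replaced by $\Phi(X)$ and $\Phi(X')$. By Lemma \ref{lemma mod r},
$$ (1-z)^{\dist(\Phi(X), \Phi(X'))} = (1-z)^{\dist(X,X')} $$
in $\Bbbk[z]$. Comparing degrees, $\Phi$ is an isometry.

Finally, let $\Phi'$ be any isometry of $\M$ extending $\phi$. The second paragraph, applied to the code $\M$, shows that $\chi_Y \circ \Phi' \in V_1$ for $Y \in R$. By (\ref{eq injective}), $\chi_Y \circ \Phi' = f_Y$, so $\Phi' = \Phi$.
\end{proof}

\section{Applications} \label{sec applications}

In this section, we return to the setting of \cite{supports}. We consider supports and duals of linear codes (Subsection \ref{subsec linear}), MSRD codes (Subsection \ref{subsec msrd}) and codes of dual distance three (Subsection \ref{subsec three}).

Let $K_1, \ldots, K_\ell$ be subfields of a finite field $\F$, with $m_i = \dim_{K_i}(\F)$, and set $n = n_1 + \cdots + n_\ell$. Expanding the $i$th block $\mathbf{c}^{(i)}$ of $\mathbf{c} \in \F^n$ in a basis of $\F$ over $K_i$ identifies $\F^n$ with $\M$. If dual bases are used for the first argument, which does not affect weights, the pairing becomes $\langle \mathbf{y}, \mathbf{c} \rangle = {\rm Tr}_{\F/\F_p}(\mathbf{y} \mathbf{c}^T)$. Linear means $\F$-linear. For a linear code, $\C^\perp$ is then the usual dual.

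\subsection{Supports and duals of linear codes} \label{subsec linear}

Recall from \cite[Th. 1]{supports} that the support spaces are the subspaces of $\F^n$ generated by words of weight one. The support of a subspace $\mathcal{D}$ corresponds to the smallest support space containing it, whose dimension is $\wt(\mathcal{D})$. The $s$th generalized sum-rank weight of $\C$ is the minimum of $\wt(\mathcal{D})$ over its subspaces of dimension $s$.

\begin{corollary} \label{cor linear}
Let $\C \subseteq \F^n$ be a linear code with $\dist(\C^\perp) \geq 4$ if $q>2$, or $\dist(\C^\perp) \geq 7$ if $q=2$. For every linear isometry $\phi : \C \longrightarrow \F^n$, the following hold:
\begin{enumerate}
\item
$\phi$ extends to a unique linear isometry $\Phi$ of $\F^n$.
\item
$\Phi$ induces an automorphism of the lattice of support spaces that takes the support of each subspace $\mathcal{D} \subseteq \C$ to that of $\phi(\mathcal{D})$. In particular, $\C$ and $\phi(\C)$ have the same generalized sum-rank weights.
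\item
Some linear isometry of $\F^n$ maps $\phi(\C)^\perp$ onto $\C^\perp$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $\Phi$ be the extension from Theorem \ref{th additive}. For $\beta \in \F^*$, the map $\mathbf{c} \mapsto \beta^{-1} \Phi(\beta \mathbf{c})$ is another additive isometry extending $\phi$. By uniqueness, $\Phi$ is linear. Item 2 holds because $\Phi$ permutes the words of weight one. For Item 3, take the adjoint of $\Phi$, which is its transpose and is an isometry by Lemma \ref{lemma adjoint}.
\end{proof}

When all the $K_i$ are equal, $\Phi$ is a permutation of blocks of equal length, followed by multiplication of each block by an element of $\F^*$ and a change of bases \cite[Th. 2]{simplex}.

\subsection{Maximum sum-rank distance codes} \label{subsec msrd}

For $1 \leq k \leq n$, a code $\C \subseteq \F^n$, linear or not, is MSRD of dimension $k$ if $|\C| = |\F|^k$ and its minimum distance is $n-k+1$.

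\begin{corollary}
Let $\C \subseteq \F^n$ be an MSRD code of dimension $k$.
\begin{enumerate}
\item
If $\C$ is additive, and $k \geq 3$ for $q>2$ or $k \geq 6$ for $q=2$, then every additive isometry of $\C$ extends to $\F^n$.
\item
If $q>2$ and $k \geq 4$, then every isometry of $\C$ extends to $\F^n$. In particular, a code in $\F^n$ with the same matrix of distances as $\C$ is the image of $\C$ by an isometry of $\F^n$.
\end{enumerate}
\end{corollary}
\begin{proof}
It suffices to show that $d^\perp(\C) \geq k+1$. For linear codes, this follows from \cite[Th. 5]{supports}. In general, a non-zero word of weight at most $k$ may be written as $\mathbf{y} A$, where $\mathbf{y} \in \F^k$ is non-zero and $A \in \F^{k \times n}$ is a block-diagonal matrix of rank $k$ whose $i$th block has entries in $K_i$. Words in the kernel of $\mathbf{c} \mapsto \mathbf{c} A^T$ have weight at most $n-k$. Hence this map is a bijection from $\C$ to $\F^k$, and $\chi_{\mathbf{y} A}$ sums to zero over $\C$.
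\end{proof}

This applies in particular to linearized Reed-Solomon codes \cite{linearizedRS}.

\subsection{Codes of dual distance three} \label{subsec three}

We first show that the constant $4$ in Theorem \ref{th additive} and Corollary \ref{cor linear} cannot be lowered, for any $q$.

\begin{example} \label{ex sharp}
Let $\ell = q$, $K_i = \F_q$ for all $i$, and $(n_1, \ldots, n_\ell) = (2,1,\ldots,1)$. Take $\gamma \in \F \setminus \F_q$, write $\F_q^* = \{ a_1, \ldots, a_{q-1} \}$, and set
$$ G = \left( \begin{array}{cc|c|c|c} 1 & 0 & 1 & \ldots & 1 \\ 0 & 1 & \gamma a_1 & \ldots & \gamma a_{q-1} \end{array} \right), \quad G' = \left( \begin{array}{cc|c|c|c} 1 & 0 & 1 & \ldots & 1 \\ 0 & \gamma & a_1 & \ldots & a_{q-1} \end{array} \right). $$
For both matrices, the $\F_q$-linear combinations of the columns within each block define the same $2q$ distinct projective points, namely $(1:0)$, $(0:1)$, $(1:a_j)$ and $(1:\gamma a_j)$. Hence the code generated by $G$ has dual distance $3$. For $\mathbf{x} \neq \mathbf{0}$, both $\mathbf{x} G$ and $\mathbf{x} G'$ have weight $q$ if $\mathbf{x}$ is orthogonal to one of these points, and $q+1$ otherwise. Thus $\mathbf{x} G \mapsto \mathbf{x} G'$ is a linear isometry. For $\mathbf{x} = (1,-1)$, it changes the rank of the first block from $1$ to $2$. It does not extend, since by Lemma \ref{lemma adjoint} an additive isometry of $\F^n$ preserves the only block of length $2$.
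\end{example}

In this example the isometry mixes $q$ blocks. We conclude by showing that this cannot happen with fewer blocks. Determinants of Moore type were used to compare single linear sets in \cite{pepe}. Here we compare products of such determinants.

\begin{theorem} \label{th three}
Let $\ell \leq q-1$, and let $\C \subseteq \F^n$ be a linear code with $\dist(\C^\perp) \geq 3$. For every linear isometry $\phi : \C \longrightarrow \F^n$, there is a permutation $\pi$ of the blocks such that $n_{\pi(i)} = n_i$, and $\phi(\mathbf{c})^{(\pi(i))}$ has the same rank as $\mathbf{c}^{(i)}$, for all $i$ and all $\mathbf{c} \in \C$.
\end{theorem}
\begin{proof}
If $q=2$, then $\ell=1$ and there is nothing to prove, so let $q>2$. Let $G = (G_1 | \ldots | G_\ell) \in \F^{k \times n}$ generate $\C$, and write $\phi(\mathbf{x} G) = \mathbf{x} G'$. The words in $R_i$ are the $\beta \mathbf{u}$ with $\beta \in \F^*$ and $\mathbf{u} \in K_i^{n_i}$ non-zero. Under the trace pairing, $\iota(\beta \mathbf{u})$ corresponds to the vector $\beta G_i \mathbf{u}^T$. Let $\mathbf{u}$ range over representatives of the projective points of $K_i^{n_i}$, and define the polynomials
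$$ D_i(\mathbf{x}) = \prod_{\mathbf{u}} \mathbf{x} G_i \mathbf{u}^T, \qquad D'_i(\mathbf{x}) = \prod_{\mathbf{u}} \mathbf{x} G'_i \mathbf{u}^T. $$
By Lemma \ref{lemma points}, $\prod_i D_i$ and $\prod_i D'_i$ are proportional, non-zero and square-free.

Write $q_i = q^{e_i}$, and let $[b]$ denote the entrywise $b$th power. Take independent vectors of variables $\mathbf{x}_0, \mathbf{x}_1, \ldots$ of length $k$. Let $\Delta_i$ be the determinant with rows
$$ \mathbf{x}_{e_i s} G_i^{[q_i^s]}, \qquad s = 0, 1, \ldots, n_i-1, $$
and define $\Delta'_i$ in the same way from $G'_i$. By Moore's formula \cite[Lemma 3.51]{lidl}, the substitution $\mathbf{x}_s = \mathbf{x}^{[q^s]}$ turns $\Delta_i$ and $\Delta'_i$ into non-zero scalar multiples of $D_i$ and $D'_i$. By uniqueness of expansions in base $q$, this substitution is injective on the polynomials of degree at most $q-1$ in each variable. Since $\ell \leq q-1$, the products $\prod_i \Delta_i$ and $\prod_i \Delta'_i$ are therefore proportional.

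Each $\Delta_i$ is irreducible. Indeed, it has degree one in $\mathbf{x}_0$, so a proper factorization would include a non-constant homogeneous factor not involving $\mathbf{x}_0$. After the substitution, this factor would become a non-constant $p$th power dividing the square-free polynomial $D_i$. The same holds for $\Delta'_i$. By unique factorization, there is a permutation $\pi$ such that $\Delta'_{\pi(i)}$ is proportional to $\Delta_i$. Comparing the variables involved, we get $n_{\pi(i)} = n_i$, and $K_{\pi(i)} = K_i$ if $n_i \geq 2$.

Finally, $D'_{\pi(i)}$ is proportional to $D_i$. The number of linear factors of $D_i$ that vanish at $\mathbf{x} \in \F^k$ is $(q_i^{n_i - j} - 1)/(q_i - 1)$, where $j$ is the rank of $\mathbf{x} G_i$. Hence $\mathbf{x} G_i$ and $\mathbf{x} G'_{\pi(i)}$ have the same rank.
\end{proof}

Thus, for $\ell \leq q-1$ and dual distance $3$, the only obstructions to extension are those of the individual blocks. By Example \ref{ex sharp}, the bound on $\ell$ is optimal. We leave as open problems whether dual distance $4$ suffices in Theorem \ref{th additive} when $q=2$, beyond the cases in Remark \ref{remark small}, and whether it suffices in Theorem \ref{th nonlinear}.

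\end{document}
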